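\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\tg}{\tilde g}
\newcommand{\hd}{\lfloor d/2\rfloor}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title[$h$-vectors of sphere bundles over the circle]
{$h$-vectors of triangulated sphere bundles over the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $M$ be a finite simplicial complex of dimension $d-1$ with $f_i$ faces of dimension $i$, where $f_{-1}=1$. Its $h$-vector $(h_0,\dots,h_d)$ is given by
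\[
\sum_{i=0}^d h_it^i=\sum_{i=0}^d f_{i-1}t^i(1-t)^{d-i},
\]
and we put $g_0=1$ and $g_i=h_i-h_{i-1}$. If $M$ triangulates a closed manifold, then $h_{d-i}-h_i$ depends only on $d$, $i$ and the Euler characteristic \cite{klee}. So, once the manifold is fixed, the $f$-vector, the $h$-vector and $(g_0,\dots,g_{\hd})$ determine one another. An \emph{order ideal} is a non-empty finite set of monomials closed under taking divisors, and a vector which counts the members of an order ideal by degree is an \emph{$M$-vector}.

A basic problem is to find all $h$-vectors of decompositions of a given manifold into simplices. For simplicial posets, where two simplices may share several faces, the case of the sphere was settled by Stanley \cite{stan91} and Masuda \cite{masu}, and Murai \cite{mura} extended their result to products of two spheres and to real projective spaces. For simplicial complexes, the answer for the sphere is the $g$-theorem: $(g_0,\dots,g_{\hd})$ ranges over the $M$-vectors. It is due to Billera and Lee \cite{BL} and Stanley \cite{stan80} for polytopes, and to Adiprasito \cite{adip} and Papadakis and Petrotou \cite{PP} in general. Complete answers are also known for some manifolds of dimension three and four \cite{walk,swar,CSS}. As far as we know, there has been none for any closed manifold of dimension five or more other than the sphere.

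In this paper we give the answer, in every dimension, for the two $S^{d-2}$-bundles over the circle: the product $S^1\times S^{d-2}$ and the non-orientable bundle. We assume $d\ge4$ throughout. For a triangulation $M$ of either bundle, define $\tg(M)=(\tg_0,\dots,\tg_{\hd})$ by
\begin{equation}\label{eqn:tg}
\tg_0=1,\qquad \tg_1=g_1=f_0-d-1,\qquad
\tg_i=g_i-(-1)^i\binom{d+1}{i}\quad(i\ge2).
\end{equation}

We recall what is known. The complex $M$ has at least $2d+1$ vertices. K\"uhnel \cite{kuhn} found an example with $2d+1$ vertices, and it is the only one \cite{BD,CSS}. It triangulates the product when $d$ is odd and the non-orientable bundle when $d$ is even; we call this space the \emph{K\"uhnel bundle}. Chestnut, Sapir and Swartz \cite{CSS} determined the possible pairs $(f_0,f_1)$ for both bundles. These pairs determine the $f$-vector when $d\le5$, and for such $d$ see also \cite{walk,swar}. The work of Novik and Swartz \cite{NS1}, Murai and Nevo \cite{MN} and Murai and Novik \cite{MNo}, together with the algebraic $g$-theorem, shows that $\tg(M)$ is an $M$-vector. For $d\ge6$ these conditions turn out not to be sufficient. The missing one is the following.

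\begin{defi}
Let $s\ge0$. A vector $(\gamma_0,\dots,\gamma_{\hd})$ is \emph{$(d,s)$-admissible} if it counts by degree an order ideal in the variables $z_1,\dots,z_d,y_1,\dots,y_s$ which contains all $d+s$ variables and none of the products $z_iz_j$ $(1\le i\le j\le d)$.
\end{defi}

\begin{theo}\label{theo:main}
Let $d\ge4$ and let $N$ be one of the two $S^{d-2}$-bundles over the circle. An integer vector $\gamma=(\gamma_0,\dots,\gamma_{\hd})$ equals $\tg(M)$ for some triangulation $M$ of $N$ if and only if the number $s=\gamma_1-d$ satisfies the following.
\begin{enumerate}
\item $s\ge0$, and $s\ge1$ if $N$ is not the K\"uhnel bundle.
\item $\gamma$ is $(d,s)$-admissible.
\end{enumerate}
Each such vector comes from a PL triangulation, which has $2d+1+s$ vertices.
\end{theo}

Admissibility can be tested numerically. Write $a^{\langle i\rangle}$ for Macaulay's bound, the largest number of monomials of degree $i+1$ in an order ideal with $a$ monomials of degree $i$. Fix $s\ge1$ and put $N_i=\binom{s+i-1}{i}$. For $i\ge2$ and $a\ge0$ we set
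\[
a^{[i]}=
\begin{cases}
a^{\langle i\rangle}&\text{if $a<N_i$,}\\
N_{i+1}+qN_i+b^{\langle i-1\rangle}&\text{if $a=N_i+qN_{i-1}+b$, $q\ge0$, $0\le b<N_{i-1}$.}
\end{cases}
\]

\begin{coro}\label{coro:numerical}
Let $s\ge1$ and let $N$ be either bundle. A vector $(1,d+s,\gamma_2,\dots,\gamma_{\hd})$ of non-negative integers equals $\tg(M)$ for some triangulation $M$ of $N$ if and only if
\[
\gamma_2\le N_2+ds\qquad\text{and}\qquad
\gamma_{i+1}\le\gamma_i^{[i]}\quad(2\le i<\hd).
\]
In particular $N$ has a triangulation with $\tg_i=N_i+dN_{i-1}$ for $1\le i\le\hd$, and it has the largest number of faces in every dimension among the triangulations of $N$ with $2d+1+s$ vertices.
\end{coro}

Section~\ref{sect:topo} describes the topological origin of the new condition. In Section~\ref{sect:flex} we attach $\binom{d+1}2$ quadrics to a class in $H^1(M;\F_2)$ and show that they are independent. In Section~\ref{sect:index} we use an index map in characteristic two to show that they restrict to a basis of the quadrics in $d$ variables. Section~\ref{sect:ball} constructs the balls from which our triangulations are made, and Section~\ref{sect:proof} contains the proofs of Theorem~\ref{theo:main} and Corollary~\ref{coro:numerical}.

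\section{Relation to topology}\label{sect:topo}

This section is motivation only, and the proofs do not depend on it.

\begin{exam}\label{exam:kuhnel}
The $d$-simplices $\{j,j+1,\dots,j+d\}$, $j\in\Z/(2d+1)$, form a disk bundle over the circle. Its boundary is K\"uhnel's complex, and $\tg=(1,d,0,\dots,0)$. Place the vertices evenly on a circle and draw each edge as the shorter arc. A point of the circle between two vertices lies on exactly $\binom{d+1}{2}$ edges, and these edges form a cocycle which generates $H^1$ modulo $2$. Any two vertices span an edge, but three vertices which surround the center do not span a triangle, because the cocycle is odd on them.
\end{exam}

The last observation applies to any triangulation: a non-trivial cocycle forbids many triangles, even when all edges are present. The $M$-vector condition does not see enough of this.

\begin{exam}
Let $d=6$ and let $M$ have $14$ vertices, any two of them adjacent. Then $\tg(M)=(1,7,7,\tg_3)$. Macaulay's bound allows $0\le\tg_3\le11$. By Corollary~\ref{coro:numerical} with $s=1$, the values which occur are $0\le\tg_3\le7$.
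\end{exam}

To turn the observation into algebra, divide the face ring of $M$ by $d+1$ generic linear forms. A cocycle $\xi$ and two of these forms give a quadric. Since $\xi$ is a coboundary on the star of each vertex, the quadric is killed by each variable. Since $\xi$ is not a coboundary on $M$, the $\binom{d+1}{2}$ quadrics so obtained are independent. Dividing by them leaves a ring with Hilbert function $\tg(M)$. Socle elements of this kind underlie the results of \cite{NS1,MN,MNo}.

What we add is information about the position of the quadrics. In Example~\ref{exam:kuhnel} only $d$ variables are left, and the quadrics span everything in degree two. We will show that the same happens for every $M$ once further generic linear forms have cut the number of variables down to $d$. Those $d$ variables are $z_1,\dots,z_d$. On the moment curve the assertion becomes the non-degeneracy of one symmetric bilinear form. Like the index map of \cite{masu}, the form is a sum of local rational functions, but the sum runs over the support of $\xi$ rather than over the facets.

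\section{Flexes}\label{sect:flex}

In this section and the next, all fields have characteristic two, and $M$ is any connected closed $\F_2$-homology manifold of dimension $d-1\ge3$ with $H^1(M;\F_2)\ne0$. We denote its vertex set by $V$ and its edge set by $E$, and put $n=|V|$. We fix a cocycle $\xi\colon E\to\F_2$ which is not a coboundary. For a vertex $u$ we put $\xi(uu)=0$, so that
\begin{equation}\label{eqn:local}
\xi(vw)=\xi(uv)+\xi(uw)\quad\text{whenever $\{u,v,w\}$ is a face of $M$.}
\end{equation}
The face ring of $M$ over a field $K$ is
\[
K[M]=K[x_v\mid v\in V]\big/\big(\textstyle\prod_{v\in\sigma}x_v\mid\sigma\notin M\big).
\]
Given linear forms $\theta_k=\sum_v\theta_{kv}x_v$ $(0\le k\le d)$, we define
\begin{equation}\label{eqn:Q}
Q_{kl}=\sum_{vw\in E}\xi(vw)(\theta_{kv}\theta_{lw}+\theta_{kw}\theta_{lv})x_vx_w
\qquad(0\le k<l\le d).
\end{equation}

\begin{lemm}\label{lemm:socle}
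In $K[M]/(\theta_0,\dots,\theta_d)$ we have $x_uQ_{kl}=0$ for every $u\in V$.
\end{lemm}

\begin{proof}
Put $\theta_k^u=\sum_{v\in\st u}\xi(uv)\theta_{kv}x_v$, where $\st u$ is the closed star. By (\ref{eqn:local}), the identity $x_uQ_{kl}=x_u(\theta_k^u\theta_l+\theta_l^u\theta_k)$ holds in $K[M]$. The terms $x_ux_v^2$ on the right cancel in characteristic two.
\end{proof}

To prove independence we use a form of rigidity on the moment curve, see \cite{CS}. Attach to the vertices of a graph elements $t_v$ of a field $K$ which are algebraically independent over $\F_2$. Let $\Sigma_m$ be the space of symmetric polynomials in $K[X,Y]$ of degree less than $m$ in each variable. Its dimension is $\binom{m+1}{2}$.

\begin{defi}
An \emph{$m$-flex} of a graph is a family of polynomials $p_v\in K[X]$ of degree less than $m$, one for each vertex, with $p_v(t_w)=p_w(t_v)$ for every edge $vw$. It is \emph{trivial} if there is $G\in\Sigma_m$ with $p_v=G(t_v,X)$ for all $v$. The graph is \emph{$m$-rigid} if all its $m$-flexes are trivial.
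\end{defi}

By interpolation, $G$ is determined by any $m$ of the $p_v$. The next lemma follows the familiar pattern of vertex splitting \cite{whit}, coning and gluing \cite{kala87}.

\begin{lemm}\label{lemm:rigid}
Let $S$ be an $\F_2$-homology sphere of dimension $m-1\ge2$. Then the graph of $S$ is $m$-rigid, and the graph of the cone over $S$ is $(m+1)$-rigid.
\end{lemm}

\begin{proof}
We first show that the cone over an $m$-rigid graph is $(m+1)$-rigid. Let $a$ be the apex and $(p_v)$ an $(m+1)$-flex. After subtracting the trivial flex of $p_a(X)+p_a(Y)+p_a(t_a)$ we have $p_a=0$. Then $p_v(t_a)=0$ for $v\ne a$, so we can write $p_v=(t_v+t_a)(X+t_a)p'_v$. The family $(p'_v)$ is an $m$-flex of the base. If it comes from $G'\in\Sigma_m$, then $(p_v)$ comes from $(X+t_a)(Y+t_a)G'$.

Now let $m=3$, so that $S$ is a triangulated $2$-sphere. The graph of a triangle is $3$-rigid by interpolation. By Steinitz's theorem, $S$ has an edge $vw$ whose ends have exactly two common neighbors $u,u'$ and whose contraction gives the graph of a triangle or of a smaller triangulated $2$-sphere. In the linear equations for a $3$-flex of $S$, replace $t_w$ by $t_v$. For a solution of the new system, $p_v+p_w$ vanishes at $t_v,t_u,t_{u'}$. Hence $p_v=p_w$, and the solution is a $3$-flex of the contracted graph. By induction the new system has a $6$-dimensional solution space. Specialization cannot raise the rank, so the $3$-flexes of $S$ form a space of dimension at most $6=\dim\Sigma_3$. They are therefore all trivial.

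Finally let $m>3$. By induction and the first paragraph, an $m$-flex of $S$ agrees on each $\st u$ with the trivial flex of some $G_u$. The stars of adjacent vertices $u,u'$ share a facet, which has $m$ vertices, so $G_u=G_{u'}$. As $S$ is connected, the flex is trivial.
\end{proof}

\begin{lemm}\label{lemm:twisted}
Let $H\in\Sigma_d$, and let $p_v$ $(v\in V)$ be polynomials of degree less than $d$ such that
\[
p_v(t_w)+p_w(t_v)=\xi(vw)H(t_v,t_w)\qquad\text{for all $vw\in E$.}
\]
Then $H=0$ and $(p_v)$ is a trivial $d$-flex.
\end{lemm}

\begin{proof}
By (\ref{eqn:local}), the polynomials $p_v+\xi(uv)H(t_v,X)$ form a $d$-flex of $\st u$. By Lemma~\ref{lemm:rigid} it comes from some $G_u\in\Sigma_d$. For an edge $uu'$, comparison on a facet containing it gives $G_u+G_{u'}=\xi(uu')H$. Summing along a closed edge path on which $\xi$ is odd, we get $H=0$. Then all the $G_u$ coincide.
\end{proof}

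Consider the particular linear forms
\begin{equation}\label{eqn:moment}
\theta_k=\sum_{v\in V}t_v^kx_v\qquad(0\le k\le d).
\end{equation}
The polynomials $(X^kY^l+X^lY^k)/(X+Y)$, $0\le k<l\le d$, are a basis of $\Sigma_d$. So for these forms the span of the $Q_{kl}$ consists of the quadrics
\[
Q_H=\sum_{vw\in E}\xi(vw)(t_v+t_w)H(t_v,t_w)x_vx_w\qquad(H\in\Sigma_d).
\]

\begin{coro}\label{coro:rank}
For the forms $(\ref{eqn:moment})$, the elements $x_v\theta_k$ and $Q_{kl}$ span a subspace of dimension $(d+1)n$ in $K[M]_2$. In particular $n\ge2d+1$.
\end{coro}

\begin{proof}
The subspace is the image of the linear map
\[
\big((P_v)_{v\in V},H\big)\longmapsto\sum_{v,w\in V}P_v(t_w)x_vx_w+Q_H,
\]
where $\deg P_v\le d$ and $H\in\Sigma_d$. The source has dimension $(d+1)n+\binom{d+1}2$. The coefficient of $x_v^2$ vanishes exactly when $P_v=(X+t_v)p_v$ with $\deg p_v<d$. The vanishing of the other coefficients is then the hypothesis of Lemma~\ref{lemm:twisted}, so the kernel has dimension $\binom{d+1}{2}$. The last statement follows from $(d+1)n\le n+\binom n2$.
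\end{proof}

\section{Index maps}\label{sect:index}

Write $n=2d+1+s$. In this section $K$ is the field of rational functions over $\F_2$ in the variables $t_v$ $(v\in V)$ and $\rho_1,\dots,\rho_s$. Put
\[
\lambda_v=\frac{\prod_{j=1}^s(t_v+\rho_j)}{\prod_{w\ne v}(t_v+t_w)}.
\]
By Lagrange interpolation, $\sum_vP(t_v)/\prod_{w\ne v}(t_v+t_w)=0$ when $\deg P\le n-2$. Hence
\begin{equation}\label{eqn:lagrange}
\sum_{v\in V}\lambda_vP(t_v)=0\qquad\text{for all $P\in K[X]$ with $\deg P\le2d-1$.}
\end{equation}

\begin{defi}
The \emph{index map} sends a symmetric polynomial $H\in K[X,Y]$ to
\[
\ind(H)=\sum_{vw\in E}\xi(vw)\lambda_v\lambda_w(t_v+t_w)H(t_v,t_w)\in K.
\]
\end{defi}

\begin{theo}\label{theo:index}
$\ind(H^2)\ne0$ for every non-zero $H\in\Sigma_d$.
\end{theo}

\begin{rema}
The idea of proving such a statement by differentiating in characteristic two is due to Papadakis and Petrotou \cite{PP}. Anisotropy for face rings with parameters on the moment curve is studied in \cite{AHOPP,AH}.
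\end{rema}

\begin{proof}
For a family $c=(c_{vw})$ of elements of $K$ indexed by all two-element subsets of $V$, put
\[
q(c)=\sum_{\{v,w\}}\lambda_v\lambda_w(t_v+t_w)c_{vw}^2.
\]
The function $q$ is additive. Call $c$ \emph{exact} if $c_{vw}=p_v(t_w)+p_w(t_v)$ for some polynomials $p_v$ of degree less than $d$. We claim that
\begin{equation}\label{eqn:claim}
q(c)=0\quad\text{if and only if}\quad\text{$c$ is exact.}
\end{equation}
The theorem follows from this. Indeed, $\ind(H^2)=q(c)$, where $c_{vw}=\xi(vw)H(t_v,t_w)$ on edges and $c_{vw}=0$ otherwise, and if this $c$ is exact then $H=0$ by Lemma~\ref{lemm:twisted}.

If $c$ is exact, then
\[
q(c)=\sum_{v}\lambda_v\sum_{w}\lambda_w(t_v+t_w)p_v(t_w)^2,
\]
and each inner sum vanishes by (\ref{eqn:lagrange}).

Conversely, suppose $q(c)=0$. Split $V=F\sqcup I$ with $|F|=d$, and put $m=|I|=d+1+s$. By interpolation there is an exact family which agrees with $c$ on all pairs meeting $F$: first choose $p_v$ for $v\in F$ to match the pairs inside $F$, and then choose $p_v$ for $v\in I$ by prescribing its $d$ values $p_v(t_w)$, $w\in F$. We may therefore assume that $c$ is supported on pairs in $I$, and we must show that $c=0$.

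Let $\Omega$ be the set of the $m-1$ variables $t_v$ $(v\in F)$ and $\rho_1,\dots,\rho_s$. For $v\in I$ we have
\[
\lambda_v=\mu_v\nu_v^2\prod_{u\in\Omega}(u+t_v),\qquad
\mu_v=\prod_{w\in I\setminus\{v\}}\frac1{t_v+t_w},\quad
\nu_v=\prod_{w\in F}\frac1{t_v+t_w}.
\]
Put $b_{vw}=\mu_v\mu_w(t_v+t_w)(\nu_v\nu_wc_{vw})^2$. This is a square times a function free of the variables in $\Omega$, so $\partial b_{vw}/\partial u=0$ for $u\in\Omega$. With $e_1=t_v+t_w$ and $e_2=t_vt_w$, the equation $q(c)=0$ reads
\[
\sum_{\{v,w\}\subset I}b_{vw}\prod_{u\in\Omega}(u^2+ue_1+e_2)=0.
\]
Take a non-empty subset $\Omega'\subset\Omega$. Apply $\partial/\partial u$ for each $u\in\Omega'$, and $1+u\,\partial/\partial u$ for each $u\notin\Omega'$. This gives
\[
\sum_{\{v,w\}\subset I}b_{vw}\,e_1^{|\Omega'|}\prod_{u\in\Omega\setminus\Omega'}(u^2+e_2)=0.
\]
For $|\Omega'|=k\ge1$, the products $\prod_{u\notin\Omega'}(u^2+Y)$ span the polynomials in $Y$ of degree at most $m-1-k$. Indeed, any $m-k$ of the distinct elements $u^2$ give a Lagrange basis among them. Therefore
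\[
\sum_{\{v,w\}\subset I}b_{vw}\,e_1R(e_1,e_2)=0
\]
for every $R\in K[X,Y]$ of total degree at most $m-2$. Given a pair $\{v,w\}\subset I$, take
\[
R=\prod_{a\in I\setminus\{v,w\}}(t_a^2+t_aX+Y).
\]
Then $R(e_1,e_2)$ is non-zero for the pair $\{v,w\}$ and zero for every other pair in $I$. Hence $b_{vw}=0$, so $c_{vw}=0$. This proves (\ref{eqn:claim}).
\end{proof}

We now pass to generic linear forms.

\begin{coro}\label{coro:generic}
Let $\theta_0,\dots,\theta_{d+s}$ be linear forms over a field $\kk$ whose coefficients are algebraically independent over $\F_2$, and define $Q_{kl}$ from $\theta_0,\dots,\theta_d$ by $(\ref{eqn:Q})$.
\begin{enumerate}
\item The $Q_{kl}$ and the $x_v\theta_k$ with $k\le d$ span a subspace of dimension $(d+1)n$ in $\kk[M]_2$.
\item The $Q_{kl}$ and the $x_v\theta_k$ with $k\le d+s$ span all quadrics of the polynomial ring $\kk[x_v\mid v\in V]$.
\end{enumerate}
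\end{coro}

\begin{proof}
The $\binom{d+1}2$ relations $\theta_k\theta_l=\theta_l\theta_k$ show that the dimension in (1) is at most $(d+1)n$. So each statement is a lower bound on the rank of a matrix whose entries are polynomials over $\F_2$ in the coefficients of the forms. It suffices to check each bound for one choice of forms over $K$. For (1) this is Corollary~\ref{coro:rank}.

For (2), consider the ring homomorphism
\[
\pi\colon K[x_v\mid v\in V]\to K[u_0,\dots,u_{d-1}],\qquad
\pi(x_v)=\lambda_v\sum_{i=0}^{d-1}t_v^iu_i.
\]
It is surjective, so its kernel is generated by $n-d=d+s+1$ linear forms. By (\ref{eqn:lagrange}) the kernel contains the independent forms (\ref{eqn:moment}), and we extend these to generators $\theta_0,\dots,\theta_{d+s}$. It remains to show that the $\pi(Q_H)$ span the quadrics in $u_0,\dots,u_{d-1}$. Let $\psi$ be a non-zero linear functional on those quadrics, and put
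\[
H=\sum_{i,j=0}^{d-1}\psi(u_iu_j)X^iY^j.
\]
This is a non-zero element of $\Sigma_d$, and $\psi\pi(x_vx_w)=\lambda_v\lambda_wH(t_v,t_w)$. Hence $\psi\pi(Q_H)=\ind(H^2)$, which is non-zero by Theorem~\ref{theo:index}.
\end{proof}

\section{Squeezed balls}\label{sect:ball}

We first put admissible vectors into a normal form. Order the monomials of each degree lexicographically, with
\[
z_d>\dots>z_1>y_s>\dots>y_1.
\]
Read from the smallest upward, the monomials outside $(z_1,\dots,z_d)^2$ are those in the $y$'s alone, then those divisible by $z_1$, then those divisible by $z_2$, and so on. We use the following case of Shakin's extension of Macaulay's theorem (\cite{shak}, see also \cite{MP}).

\begin{theo}[Shakin]\label{theo:shakin}
A homogeneous ideal of $\kk[z_1,\dots,z_d,y_1,\dots,y_s]$ containing $(z_1,\dots,z_d)^2$ has the same Hilbert function as $(z_1,\dots,z_d)^2+L$ for some lexsegment ideal $L$.
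\end{theo}

Thus a $(d,s)$-admissible vector $\gamma$ is realized by an order ideal $O$ which consists, in each degree, of the smallest monomials outside $(z_1,\dots,z_d)^2$.

Put $y_0=1$, and call an order ideal in the $y$'s \emph{shifted} if it is closed under replacing a factor $y_i$ by $y_{i-1}$. Let $U_0$ be the set of monomials of $O$ in the $y$'s alone, and let $U_j=\{\mu\mid z_j\mu\in O\}$ for $1\le j\le d$. Write $U(t)=\sum_{\mu\in U}t^{\deg\mu}$, and let $k$ be the largest degree occurring in $U_1$. The description of the order gives the following.

\medskip
\noindent{\bf Properties.}
\begin{enumerate}
\item $U_0,\dots,U_d$ are shifted order ideals in $y_1,\dots,y_s$, and $U_1\supset\dots\supset U_d$.
\item $U_0$ contains all monomials in $y_1,\dots,y_s$ of degree at most $k+1$, and $k+1\le\hd$.
\item $\sum_i\gamma_it^i=U_0(t)+t\sum_{j=1}^dU_j(t)$.
\end{enumerate}
\medskip

Call a finite set of positive integers a \emph{Gale set} if each of its maximal runs of consecutive integers has even length or contains $1$. We write $[a,b]=\{a,a+1,\dots,b\}$. The Gale sets with $m$ elements correspond bijectively to the monomials $\mu=y_{i_1}\cdots y_{i_e}$ with $1\le i_1\le\dots\le i_e$ and $2e\le m$, by
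\[
F_m(\mu)=[1,m-2e]\cup\bigcup_{j=1}^e\{m-2e+2j-1+i_j,\ m-2e+2j+i_j\}.
\]
Let $U$ be a shifted order ideal in $y_1,\dots,y_s$ with degrees at most $m/2$. The complex $B_m(U)$ with facets $F_m(\mu)$, $\mu\in U$, is called a \emph{squeezed ball}. Its vertices lie in $[1,m+s]$. By Billera and Lee \cite{BL} and Kalai \cite{kala88}, it is a shellable PL ball of dimension $m-1$ with $h$-polynomial $U(t)$. For a list $L$ of $m+s$ distinct vertices, $B_m(U;L)$ denotes the copy of $B_m(U)$ in which $i$ is replaced by the $i$-th entry of $L$.

Let $\mu^-$ be obtained from $\mu$ by replacing every $y_i$ by $y_{i-1}$. The following observation is also used in \cite{koli}.

\begin{lemm}\label{lemm:boundary}
If $2\deg\mu\le m-1$ and $\mu^-\in U$, then $F_{m-1}(\mu)$ is a facet of $\partial B_m(U)$.
\end{lemm}

\begin{proof}
Adding to $F_{m-1}(\mu)$ the smallest positive integer outside it gives $F_m(\mu^-)$. Adding any other integer creates a maximal run of odd length which does not contain $1$. So $F_{m-1}(\mu)$ lies in exactly one facet of $B_m(U)$.
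\end{proof}

The next lemma provides balls with room for a handle, and a way to twist them.

\begin{lemm}\label{lemm:ball}
Let $s\ge1$ and let $\gamma$ be $(d,s)$-admissible. There are oriented PL $d$-balls $D$ and $D'$, and disjoint vertex sets $A=\{a_1,\dots,a_d\}$ and $C=\{c_1,\dots,c_d\}$, such that
\begin{enumerate}
\item[(i)] both balls have $h$-polynomial $\sum_i\gamma_it^i$;
\item[(ii)] $A$ and $C$ are facets of the boundaries of both balls;
\item[(iii)] neither ball contains an edge $a_ic_j$ with $i\le j$;
\item[(iv)] the two balls induce the same orientation on $A$ and opposite orientations on $C$.
\end{enumerate}
\end{lemm}

\begin{proof}
Take $U_0,\dots,U_d$ and $k$ as above, and put $r=d-2k\ge2$. We start from $D_0=B_{d+1}(U_0)$ on $[1,d+1+s]$, and give the vertices $1,2,\dots,d+2$, in this order, the names
\[
a_2,\dots,a_{r-1},\ b,\ b',\ a_1,\ a_r,\dots,a_d.
\]
So $b=r-1$, $b'=r$ and $a_1=r+1$. Then
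\[
A=[1,r-2]\cup[r+1,d+2]=F_d(y_2^{k+1}).
\]
Since $y_1^{k+1}\in U_0$, Lemma~\ref{lemm:boundary} shows that $A$ is a facet of $\partial D_0$.

Let $c_1,\dots,c_d$ be new vertices. We define lists $L_1,\dots,L_d$ of length $d+s$. The first is
\[
L_1=(1,2,\dots,r,\ d+1+s,\ d+s,\ \dots,\ r+2).
\]
It omits $a_1$ and ends with $a_d,\dots,a_r$. For $1\le j\le r-2$, we get $L_{j+1}$ from $L_j$ by replacing its $j$-th entry $a_{j+1}$ by $c_j$. For $r-1\le j\le d-1$, we get $L_{j+1}$ from $L_j$ by deleting its last entry $a_{j+1}$ and putting $c_j$ in front. Thus $L_j$ contains none of $a_1,\dots,a_j$, and the first $d-1$ entries of $L_d$ are $c_1,\dots,c_{d-1}$ in some order. Put
\[
W_j=B_d(U_j;L_j),\qquad D_j=D_{j-1}\cup(c_j*W_j)\qquad(1\le j\le d).
\]
Since $U_j$ has degrees at most $k$, every facet of $W_j$ contains the first $r$ entries of $L_j$. We claim that
\begin{equation}\label{eqn:W}
W_1\subset\partial D_0\qquad\text{and}\qquad W_{j+1}\subset c_j*\partial W_j\quad(1\le j<d).
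\end{equation}

A facet of $W_1$ is the union of $[1,r]$ and $k$ disjoint pairs of consecutive integers in $[r+2,d+1+s]$. It is therefore $F_d(\mu)$ for a monomial $\mu$ of degree $k$ in $y_1,\dots,y_{s+1}$. By property (2) we have $\mu^-\in U_0$, so the facet lies in $\partial D_0$ by Lemma~\ref{lemm:boundary}.

Next take the facet of $W_{j+1}$ given by $\mu\in U_{j+1}\subset U_j$, and remove $c_j$ from it. If $j\le r-2$, what remains is a facet of $W_j$ with $a_{j+1}$ removed. This lies in $\partial W_j$, because every facet of $W_j$ contains $a_{j+1}$. If $j\ge r-1$, what remains is the set of entries of $L_j$ in the positions $F_{d-1}(\mu)$. This lies in $\partial W_j$ by Lemma~\ref{lemm:boundary}, because $U_j$ is shifted. So (\ref{eqn:W}) holds.

By (\ref{eqn:W}), each $D_j$ arises from $D_{j-1}$ by attaching the cone over a PL $(d-1)$-ball in its boundary. Hence $D=D_d$ is a PL $d$-ball. The $j$-th step adds $tU_j(t)$ to the $h$-polynomial, and property (3) gives (i). No $W_j$ contains $a_1$, so $A$ stays in the boundary. The first $d-1$ entries of $L_d$ form a facet of $\partial W_d$ by Lemma~\ref{lemm:boundary} with $\mu=1$, so $C$ is a facet of $\partial D$. This is (ii). The neighbors of $c_j$ lie in $L_j$ or in $C$, which gives (iii).

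Let $\tau$ be the transposition of $b$ and $b'$. Both vertices lie in every facet of $W_1$, so $\tau$ maps $W_1$ to itself and reverses its orientation. By (\ref{eqn:W}), the complex $T=\bigcup_jc_j*W_j$ is a PL $d$-ball which meets $D_0$ exactly in $W_1$, and $D=D_0\cup T$. Put $D'=D_0\cup\tau(T)$. This is the same construction with the lists $\tau(L_j)$, so $D'$ satisfies (i)--(iii) as well.

Orient $D$ and $D'$ so that they agree on $D_0$. They then induce the same orientation on $A$, and $T$ and $\tau(T)$ induce the same orientation on $W_1$. Hence $\tau\colon T\to\tau(T)$ reverses orientation. It fixes $C$ pointwise, and (iv) follows.
\end{proof}

\section{Sphere bundles over the circle}\label{sect:proof}

We need two known results on face rings. In both, $\kk$ has characteristic two and all linear forms have coefficients algebraically independent over $\F_2$.

\medskip
\begin{enumerate}
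\item[(a)] If $S$ is an $\F_2$-homology sphere of dimension $m-1$, then the quotient of $\kk[S]$ by $m+1$ linear forms vanishes in degrees greater than $\lfloor m/2\rfloor$. This is the algebraic $g$-theorem \cite{PP,APP,KX}.
\item[(b)] Let $M$ be a connected closed $\F_2$-homology manifold of dimension $d-1$, with reduced Betti numbers $\beta_j$ over $\F_2$. Let $R=\kk[M]/(\theta_1,\dots,\theta_d)$, and let $\bar R$ be the quotient of $R$ by its socle in degrees less than $d$. Then $\bar R$ is a Poincar\'e duality algebra with top degree $d$, and for $i<d$,
\[
\dim\bar R_i=h_i-\binom di\sum_{j=1}^{i}(-1)^{i-j}\beta_{j-1},\qquad
\dim R_i=\dim\bar R_i+\binom di\beta_{i-1}.
\]
This is due to Novik and Swartz \cite{NS2}, the value of $\dim R_i$ being Schenzel's formula.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We begin with necessity. Let $M$ triangulate $N$. It is an $\F_2$-homology manifold with $\beta_1=1$ and $\beta_j=0$ for $2\le j\le d-3$. By Corollary~\ref{coro:rank} it has $n=2d+1+s$ vertices with $s\ge0$, and $\tg_1=d+s$. If $s=0$, then $M$ is K\"uhnel's complex by \cite{BD,CSS}. This gives (1).

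Take $\theta_0,\dots,\theta_{d+s}$ and $Q_{kl}$ as in Corollary~\ref{coro:generic}, and put
\[
P=\kk[M]/(\theta_0,\dots,\theta_d),\qquad \tilde P=P/(Q_{kl}\mid k<l).
\]
We claim that
\begin{equation}\label{eqn:hilb}
\dim\tilde P_i=\tg_i\qquad(0\le i\le\hd).
\end{equation}
This is clear for $i\le1$. By Corollary~\ref{coro:generic}(1),
\[
\dim\tilde P_2=n+f_1-(d+1)n=g_2-\binom{d+1}2=\tg_2.
\]

Let $3\le i\le\hd$. Then $\tilde P_i=P_i$ by Lemma~\ref{lemm:socle}. Multiplication by $x_v$ on $P$ factors through $\kk[\st v]/(\theta_0,\dots,\theta_d)$. After eliminating $x_v$, this ring is the quotient of $\kk[\lk v]$ by $d$ generic linear forms, so by (a) it vanishes in degrees $j\ge\lceil d/2\rceil$. Hence $P_{j+1}=0$ for such $j$. In particular $\theta_0\colon\bar R_{d-i}\to\bar R_{d-i+1}$ is surjective, and by duality $\theta_0\colon\bar R_{i-1}\to\bar R_i$ is injective. (This argument goes back to \cite{swar,NS2}.) By (b) we have $R_i=\bar R_i$, and $\dim\bar R_j=h_j-(-1)^j\binom dj$ for $2\le j\le d-2$. Therefore
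\[
\dim P_i=\dim\bar R_i-\dim\bar R_{i-1}=g_i-(-1)^i\binom{d+1}{i},
\]
and (\ref{eqn:hilb}) is proved.

Put $y_j=\theta_{d+j}$ for $1\le j\le s$, and complete these to a basis of $\tilde P_1$ by elements $z_1,\dots,z_d$. Write $\tilde P=\kk[z_1,\dots,z_d,y_1,\dots,y_s]/J$. By Corollary~\ref{coro:generic}(2), for all $i,j$ the ideal $J$ contains a quadric congruent to $z_iz_j$ modulo $(y_1,\dots,y_s)$. In the reverse lexicographic order with the $y$'s last, the leading monomial of this quadric is $z_iz_j$. So the monomials of degree at most $\hd$ outside the initial ideal of $J$ form an order ideal which contains all the variables and no $z_iz_j$. By (\ref{eqn:hilb}), $\tg(M)$ is $(d,s)$-admissible.

We turn to sufficiency. For $s=0$ the only admissible vector is $(1,d,0,\dots,0)$, and by the necessity just proved it belongs to K\"uhnel's complex. Let $s\ge1$, and take $D$, $D'$, $A$ and $C$ from Lemma~\ref{lemm:ball}. Let $\Pi$ be the complex with facets
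\[
\{a_1,\dots,a_j,\ c_j,\dots,c_d\}\qquad(1\le j\le d).
\]
It is the staircase triangulation of a prism with ends $A$ and $C$. A face of $\Pi$ which lies in neither end contains an edge $a_ic_j$ with $i\le j$. So by (iii), $\Pi$ meets $D$ exactly in the two disjoint simplices $A$ and $C$, and likewise for $D'$. Thus $D\cup\Pi$ and $D'\cup\Pi$ are PL balls with one $1$-handle attached, that is, disk bundles over the circle. By (iv), exactly one of them is orientable. Their boundaries are therefore PL triangulations of the two sphere bundles.

It remains to compute $\tg(M)$ for $M=\partial(D\cup\Pi)$; the computation for $D'$ is the same. The complex $M$ is $\partial D\cup\partial\Pi$ with the two facets $A$ and $C$ deleted. Hence the Hilbert series of the face rings satisfy
\[
\Hilb(M)=\Hilb(\partial D)+\Hilb(\partial\Pi)-\Big(\frac{2}{(1-t)^d}-1\Big)-\frac{2t^d}{(1-t)^d}.
\]
For a $d$-ball $B$ one has $g_i(\partial B)=h_i(B)-h_{d+1-i}(B)$, see \cite{BL}. For $i\le\hd$ this gives $g_i(\partial D)=\gamma_i$. The $h$-polynomial of $\Pi$ is $1+(d-1)t$, so it also gives $g_1(\partial\Pi)=d-1$ and $g_i(\partial\Pi)=0$ for $2\le i\le\hd$. Multiplying the identity above by $(1-t)^{d+1}$, we obtain
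\[
\sum_ig_i(M)t^i\equiv\sum_i\gamma_it^i+(1-t)^{d+1}-1+(d+1)t\pmod{t^{\hd+1}}.
\]
By (\ref{eqn:tg}) this says $\tg(M)=\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:numerical}]
We consider only monomials outside $(z_1,\dots,z_d)^2$. There are $N_i+dN_{i-1}$ of them in degree $i\ge1$. By Theorem~\ref{theo:shakin}, $\gamma$ is admissible exactly when one can take the $\gamma_i$ smallest of them in each degree $i$ and obtain an order ideal. In degree two the only condition is $\gamma_2\le N_2+ds$.

Let $i\ge2$, take the $a$ smallest monomials of degree $i$, and consider the monomials of degree $i+1$ all of whose divisors of degree $i$ are among them. If $a<N_i$, these are the $a^{\langle i\rangle}$ smallest monomials in the $y$'s. If $a=N_i+qN_{i-1}+b$ with $0\le b<N_{i-1}$, they are all monomials in the $y$'s, all those divisible by one of $z_1,\dots,z_q$, and the $b^{\langle i-1\rangle}$ smallest of those divisible by $z_{q+1}$. In both cases they are the $a^{[i]}$ smallest monomials of degree $i+1$. This proves the first statement.

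For the second, $N_i+dN_{i-1}$ is the largest possible value of $\tg_i$, and these values are attained together. For a fixed bundle, each face number is a constant plus a non-negative linear combination of the $\tg_i$.
\end{proof}

\begin{rema}
The necessity of condition (2) uses only that $M$ is an $\F_2$-homology manifold with the mod $2$ homology of $S^1\times S^{d-2}$, and Corollary~\ref{coro:generic} holds whenever $H^1(M;\F_2)\ne0$. We have not characterized the $h$-vectors of triangulations of connected sums of sphere bundles, or of $S^a\times S^b$ with $a,b\ge2$. A solution for those manifolds would include finding their minimal numbers of vertices.
\end{rema}

\end{document}
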